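# MODERATE DEVIATIONS IN POISSON NAVIGATIONS VIA THE EXPLORED AREA

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the moderate-deviation principle of Ghosh, Jahnel and Jhawar for the vertical displacement of a directed navigation on a planar Poisson point process. One argument covers all cone angles, including the half-plane, and all scales between $\sqrt t$ and $t$. It uses two facts: the area searched in $n$ steps is Gamma distributed, and long steps start at well-separated points. The same estimate yields the large-deviation principle for narrow cones.

## 1. Introduction

A directed navigation moves from its current position to the nearest Poisson point in a cone of half-angle $\theta$ that opens to the right. For $\theta=\pi/2$, it follows a branch of the directed spanning forest of Baccelli and Bordenave [2]; general navigations are studied in [3]. Each step reveals an empty sector. If $\theta>\pi/4$, this sector can overlap later cones, so the steps are dependent.

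Ghosh, Jahnel and Jhawar [7] proved that the vertical displacement obeys a moderate-deviation principle for every $\theta\le\pi/2$, and a large-deviation principle for $\theta\le\pi/4$. Their proof of the first result has two cases. For $\theta<\pi/2$, they find a subcone that avoids the past sectors, couple the steps with independent ones, and dominate the width of the history by a Markov chain. For $\theta=\pi/2$, they import the renewal construction and tail estimate of Coupier, Saha, Sarkar and Tran [4] and add a second coupling. Both cases end with exponential approximations by sums of independent variables. Garcia-Sanchez [6] has since reworked and generalized the half-plane renewal theory, using a ball that avoids the history and a stochastic domination for the progress.

These arguments control the next step given the past, which requires knowledge of the shape of the history. We use only its total area. A packing argument bounds the number of long steps by this area, and it follows that the history is narrow at least half of the time. At each such time there is a fixed chance to jump over it and start afresh. Wald's identity and Hölder's inequality then give the asymptotics of the moment-generating function. No free cone or ball, drift condition, or result on the directed spanning forest is needed.

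Several ingredients are borrowed. The resampling construction and the width of the history appear in [4, 6, 7], and our recursion for the width follows [7]. Gamma laws for explored regions of Poisson processes are classical [13], as is the counting of long edges by packing, for instance in minimal spanning trees [11]. Our renewal times are an instance of the splitting method [1, 10]. The function $h$ in Section 3 is standard for renewal-reward processes; see [8] and Tsirelson [12], who also derives moderate deviations from it. What we add is the use of the area and the packing bound to control the renewal segments.

Section 2 states the results. Section 3 derives the moderate deviations from two propositions, which are proved in Sections 4 and 5. Section 6 treats the large deviations. We do not address the conditional result [7, Theorem 3].

## 2. Setting and Main Results

Fix $\lambda>0$ and $0<\theta\le\pi/2$, and let $\mathcal P_\lambda$ be a Poisson point process of intensity $\lambda$ on $\mathbb R^2$. Put
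$$\mathcal C_\theta:=\{(r\cos\varphi,r\sin\varphi): r>0,\ |\varphi|<\theta\},\qquad \mathcal C_\theta(v):=v+\mathcal C_\theta .$$
This cone is closed under addition. Including its boundary rays, as in [7], almost surely changes nothing below.

The *navigation* starts at the origin $V_0=o$, and $V_n$ is the point of $\mathcal P_\lambda\cap\mathcal C_\theta(V_{n-1})$ nearest to $V_{n-1}$. Write
$$U_n=(X_n,Y_n):=V_n-V_{n-1},\qquad R_n:=|U_n|,$$
and let $\pi_1$ denote the first coordinate. The polygonal line through $V_0,V_1,\dots$ is the graph of a function $t\mapsto\mathcal Y_t$. Proposition 1 below shows in particular that it is defined for all $t\ge0$.

We say that $\{Z_t\}$ obeys the large-deviation principle with speed $v_t$ and rate function $I$ if, for all Borel sets $\Gamma\subseteq\mathbb R$,
$$-\inf_{\Gamma^o}I\le\liminf_{t\to\infty}v_t^{-1}\log\mathbb P(Z_t\in\Gamma)\le\limsup_{t\to\infty}v_t^{-1}\log\mathbb P(Z_t\in\Gamma)\le-\inf_{\overline\Gamma}I .$$

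**Theorem 1.** *For all $\lambda>0$ and $0<\theta\le\pi/2$, there is $\rho(\lambda,\theta)\in(0,\infty)$ with the following property. If $b_t/\sqrt t\to\infty$ and $b_t/t\to0$, then $\{\mathcal Y_t/b_t\}$ obeys the large-deviation principle with speed $b_t^2/t$ and rate function $\rho(\lambda,\theta)x^2$. Moreover, $\rho(\lambda,\theta)=\sqrt\lambda\,\rho(1,\theta)$, and for $\theta\le\pi/4$,*
$$\rho(\lambda,\theta)=\frac{\sqrt{\pi\lambda\theta}\,\sin\theta}{2\theta-\sin(2\theta)}.\tag{1}$$

The choice $b_t=t^{1/2+\varepsilon}$ with $0<\varepsilon<1/2$ gives [7, Theorem 1]. The next statement is [7, Theorem 2]. In it,
$$\mathcal J_{\lambda,\theta}(u):=\sup_{w\in\mathbb R^2}\big\{\langle w,u\rangle-\log\mathbb E[e^{\langle w,U_1\rangle}]\big\}.$$

**Theorem 2.** *For $\lambda>0$ and $0<\theta\le\pi/4$, $\{\mathcal Y_t/t\}$ obeys the large-deviation principle with speed $t$ and rate function $\mathcal I_{\lambda,\theta}(x):=\inf_{\beta>0}\beta\mathcal J_{\lambda,\theta}(1/\beta,x/\beta)$. Moreover, $\mathcal I_{\lambda,\theta}=\sqrt\lambda\,\mathcal I_{1,\theta}$.*

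## 3. Strategy of Proof

We study $\Lambda_t(\gamma):=\log\mathbb E[e^{\gamma\mathcal Y_t}]$ and apply the following form of the Gärtner–Ellis theorem [5, Theorem 2.3.6].

> Suppose that $v_t\to\infty$ and that $v_t^{-1}\log\mathbb E[e^{av_tZ_t}]$ converges, for all $a\in\mathbb R$, to a finite differentiable function $\Lambda(a)$. Then $\{Z_t\}$ obeys the large-deviation principle with speed $v_t$ and rate function $\Lambda^*(x):=\sup_a\{ax-\Lambda(a)\}$.

**Definition 1.** A *renewal decomposition* is a sequence of finite random integers $0=\tau_0<\tau_1<\cdots$, defined together with some realization of the navigation, such that

- the segments $(U_i)_{\tau_{k-1}<i\le\tau_k}$, $k\ge1$, are independent;
- those with $k\ge2$ have a common law, which is invariant under reflection in the horizontal axis.

The displacement and the length of the $k$th segment are
$$U_k'=(X_k',Y_k'):=V_{\tau_k}-V_{\tau_{k-1}},\qquad D_k:=\sum_{\tau_{k-1}<i\le\tau_k}R_i .$$
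The decomposition has *order* $s>0$ if $\mathbb E[e^{sD_1}]$ and $\mathbb E[e^{sD_2}]$ are finite.

**Proposition 1.** *For all $\lambda>0$ and $0<\theta\le\pi/2$, there is a renewal decomposition of some order $s>0$. If $\theta\le\pi/4$, then $\tau_k=k$ is a renewal decomposition of every order.*

Given a decomposition, let $J(w):=\log\mathbb E[e^{\langle w,U_2'\rangle}]$ for $w\in\mathbb R^2$.

**Proposition 2.** *For a renewal decomposition of order $s$, there is $C<\infty$ such that the following holds. Let $t\ge2$, let $p,q>1$ with $1/p+1/q=1$, and let $w=(-h,\gamma)$ satisfy $J(w)=0$ and $q|w|\le s/2$. Then*
$$p\,\Lambda_t(\gamma/p)-C|w|\log t\ \le\ ht\ \le\ p^{-1}\Lambda_t(p\gamma)+C|w|\log t.\tag{2}$$

*Proof of Theorem 1.* Take a decomposition from Proposition 1. Since $|U_2'|\le D_2$, the function $J$ is smooth near $0$. By symmetry, $\nabla J(0)=(\mathbb E[X_2'],0)$, and $\mathbb E[X_2']>0$. The implicit-function theorem gives a smooth function $h$ near $0$ with
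$$h(0)=0,\qquad J(-h(\gamma),\gamma)=0.\tag{3}$$
Differentiating twice, we find
$$h'(0)=0,\qquad h''(0)=\sigma^2:=\mathbb E[Y_2'^2]/\mathbb E[X_2'].$$
Here $\sigma^2>0$, because almost surely no two Poisson points have the same second coordinate.

Let $v_t:=b_t^2/t$, and fix $a\in\mathbb R$ and $p>1$. For $\gamma=ab_t/t$ and $w=(-h(\gamma),\gamma)$, we have $|w|=O(b_t/t)$. Hence (2) applies for large $t$, its error term is $o(v_t)$, and $th(\gamma)/v_t\to\sigma^2a^2/2$. Using the left inequality with $pa$ in place of $a$, and the right one with $a/p$, we get
$$\frac{\sigma^2a^2}{2p}\le\liminf_{t\to\infty}\frac{\Lambda_t(ab_t/t)}{v_t}\le\limsup_{t\to\infty}\frac{\Lambda_t(ab_t/t)}{v_t}\le\frac{p\,\sigma^2a^2}{2}.$$
Let $p\downarrow1$. The Gärtner–Ellis theorem for $Z_t=\mathcal Y_t/b_t$ gives the principle with
$$\rho(\lambda,\theta)=\frac1{2\sigma^2}=\frac{\mathbb E[X_2']}{2\,\mathbb E[Y_2'^2]}.\tag{4}$$

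The limit above shows that (4) does not depend on the choice of decomposition. Dilation by $\lambda^{-1/2}$ turns a decomposition for intensity $1$ into one for intensity $\lambda$, which gives the scaling relation. For $\theta\le\pi/4$, take $\tau_k=k$. The step $U_1$ has density $\lambda e^{-\lambda\theta|u|^2}$ on $\mathcal C_\theta$, so
$$\mathbb E[X_1]=\frac{\sqrt\pi\,\sin\theta}{2\theta\sqrt{\lambda\theta}},\qquad \mathbb E[Y_1^2]=\frac{2\theta-\sin(2\theta)}{4\lambda\theta^2},$$
and (1) follows. ∎

## 4. Proofs for the Renewal Structure

### 4.1. The explored area

Let $B(v,r)$ denote the open ball. The sector searched in step $i$ and the region explored in $n$ steps are
$$S_i:=\mathcal C_\theta(V_{i-1})\cap B(V_{i-1},R_i),\qquad G_n:=S_1\cup\dots\cup S_n,$$
with $G_0=\emptyset$. Let $A_n$ be the area of $G_n$.

**Lemma 1.** (i) *Let $\mathcal P^{(1)},\mathcal P^{(2)},\dots$ be independent Poisson processes of intensity $\lambda$ on $\mathcal C_\theta$. The navigation can be realized by letting $U_n$ be the point of $\mathcal P^{(n)}\setminus(G_{n-1}-V_{n-1})$ nearest to $o$.*

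(ii) *We have $\mathbb E[e^{\lambda A_n/2}]=2^n$.*

*Proof.* For $v=(v_1,\dots,v_n)$ and $v_0=o$, define $G_i(v)$ and $A_i(v)$ by the formulas above. Call $v$ *admissible* if $v_i\in\mathcal C_\theta(v_{i-1})\setminus G_{i-1}(v)$ for all $i\le n$. In that case no $v_i$ lies in $G_n(v)$. So, apart from the null event of ties, Poisson points $v_1,\dots,v_n$ are the first $n$ vertices exactly when $v$ is admissible and $G_n(v)$ contains no other Poisson point.

The Mecke formula [9, Chapter 4] states that, for measurable $F\ge0$,
$$\mathbb E\sum_{v_1,\dots,v_n\in\mathcal P_\lambda\text{ distinct}}F(v,\mathcal P_\lambda\setminus\{v_1,\dots,v_n\})=\lambda^n\int\mathbb E[F(v,\mathcal P_\lambda)]\,\mathrm dv .$$
It shows that $(V_1,\dots,V_n)$ has density
$$f_\lambda(v)=\lambda^ne^{-\lambda A_n(v)}\,\mathbf 1\{v\text{ admissible}\}.$$
In the construction (i), the same formula with one point shows that, given the past, $V_i$ has density $\lambda e^{-\lambda(A_i-A_{i-1})}$ on $\mathcal C_\theta(V_{i-1})\setminus G_{i-1}$. The product of these densities is $f_\lambda$, which proves (i). For (ii), integrate the identity $e^{\lambda A_n/2}f_\lambda=2^nf_{\lambda/2}$. ∎

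The next bound is deterministic.

**Lemma 2.** *For all $n\ge1$ and $r>0$,*
$$\#\{i\le n:R_i>r\}\le\frac{4A_n}{\theta r^2}\qquad\text{and}\qquad\sum_{i\le n}(R_i-r)_+\le\frac{4A_n}{\theta r}.$$

*Proof.* For $j\ge i$, the vertex $V_j$ lies in $\mathcal C_\theta(V_{i-1})$ but not in $S_i$, so $|V_j-V_{i-1}|\ge R_i$. Thus the starting points $V_{i-1}$ of the steps with $R_i>r$ are more than $r$ apart. The sectors $\mathcal C_\theta(V_{i-1})\cap B(V_{i-1},r/2)$ at these points are therefore disjoint. Each has area $\theta r^2/4$ and lies in $G_n$. This proves the first bound, and integrating it over $(r,\infty)$ gives the second. ∎

### 4.2. The history is often narrow

By dilation, we may take $\lambda=1$ for the rest of this section. We use the realization from Lemma 1(i). By Lemma 1(ii) and Markov's inequality,
$$\mathbb P(A_n>2n)\le(2/e)^n.\tag{5}$$
Define the *width*
$$L_0:=0,\qquad L_n:=\max\{L_{n-1},R_n\}-X_n.$$
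By induction, every point of $G_n$ has first coordinate at most $\pi_1(V_n)+L_n$. Fix the constants
$$r:=8/\sqrt\theta,\qquad\delta:=1/(16r),\qquad K:=16r^3,$$
so that $\theta r^2=\theta K\delta=64$. Let $m_n:=\#\{1\le i\le n:L_i\le K\}$.

**Lemma 3.** *For all $n\ge1$, we have $\mathbb P(m_n<n/2)\le(2/e)^n+e^{-n/32}$.*

*Proof.* We first note that
$$(L_i-K)_++X_i\mathbf 1\{L_i>K\}\le(L_{i-1}-K)_++(R_i-K)_+ .$$
Indeed, the left side vanishes if $L_i\le K$, and it equals $\max\{L_{i-1},R_i\}-K$ otherwise. Summing over $i$ and using Lemma 2, we obtain
$$\sum_{i\le n}X_i\mathbf 1\{L_i>K\}\le\sum_{i\le n}(R_i-K)_+\le\frac{4A_n}{\theta K}.\tag{6}$$

Every index $i\le n$ with $L_i>K$ is of at least one of three types.

- (a) $X_i>\delta$ and $L_i>K$. By (6), there are at most $4A_n/(\theta K\delta)=A_n/16$ such indices.
- (b) $R_i>r$. By Lemma 2, there are at most $4A_n/(\theta r^2)=A_n/16$ such indices.
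- (c) $X_i\le\delta$ and $R_i\le r$. Then $\mathcal P^{(i)}$ has a point in $[0,\delta]\times[-r,r]$. These latter events are independent, and each has probability at most $2r\delta=1/8$. Let $T_n$ count how many of the first $n$ occur.

Hence $n-m_n\le A_n/8+T_n$. Hoeffding's inequality gives $\mathbb P(T_n>n/4)\le e^{-2n/8^2}=e^{-n/32}$. Together with (5), this proves the claim. ∎

### 4.3. Proof of Proposition 1

Let $\xi_n$ be the point of $\mathcal P^{(n)}$ nearest to $o$, and put
$$E_n:=\{\pi_1(\xi_n)>K\},\qquad\alpha:=\mathbb P(E_1)\in(0,1),\qquad\mathcal F_n:=\sigma(\mathcal P^{(1)},\dots,\mathcal P^{(n)}).$$
Call $n\ge1$ a *renewal time* if $L_n\le K$ and $E_{n+1}$ occurs. Let $\tau_1<\tau_2<\cdots$ be the renewal times.

***Step 1: Tails of the first segment.*** Let $Q_n:=(1-\alpha)^{-m_n}\mathbf 1\{\tau_1>n\}$, so that $Q_0=1$. Both $Q_{n-1}$ and $L_n$ are $\mathcal F_n$-measurable, and $E_{n+1}$ is independent of $\mathcal F_n$. Hence $\mathbb E[Q_n\mid\mathcal F_n]=Q_{n-1}$, and so $\mathbb E[Q_n]=1$. By Markov's inequality and Lemma 3,
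$$\mathbb P(\tau_1>n)\le(1-\alpha)^{n/2}+(2/e)^n+e^{-n/32}.\tag{7}$$
If $\tau_1\le n$ and $A_n\le2n$, then Lemma 2 gives
$$D_1\le n+\sum_{i\le n}(R_i-1)_+\le(1+8/\theta)\,n .$$
By (5) and (7), $\tau_1$ is almost surely finite and $\mathbb E[e^{sD_1}]<\infty$ for some $s>0$.

***Step 2: Independence.*** Let $n$ be a renewal time. Then $V_n+\xi_{n+1}$ lies strictly to the right of $G_n$. Therefore $U_{n+1}=\xi_{n+1}$, and $G_n$ meets none of the cones $\mathcal C_\theta(V_j)$ with $j>n$. Also, $R_{n+1}>K\ge L_n$, so $L_{n+1}=R_{n+1}-X_{n+1}$. It follows that $(U_{n+i},L_{n+i})_{i\ge1}$ is the same function of $(\mathcal P^{(n+i)})_{i\ge1}$ as $(U_i,L_i)_{i\ge1}$ is of $(\mathcal P^{(i)})_{i\ge1}$.

The event $\{\tau_k=n\}$ is the intersection of $E_{n+1}$ with an event in $\mathcal F_n$. On it, the first $k$ segments are determined by $\mathcal F_n$. Given these segments, the shifted sequence $(\mathcal P^{(n+i)})_{i\ge1}$ thus has the law of $(\mathcal P^{(i)})_{i\ge1}$ under $\mathbb P(\,\cdot\mid E_1)$.

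By induction, all $\tau_k$ are finite, the segments are independent, and each segment after the first has the law of the first under $\mathbb P(\,\cdot\mid E_1)$. This law is invariant under reflection, since reflecting all $\mathcal P^{(i)}$ reflects the path and preserves every $L_i$ and $E_i$. Finally, $\mathbb E[e^{sD_2}]\le\alpha^{-1}\mathbb E[e^{sD_1}]<\infty$.

***Step 3: Narrow cones.*** If $\theta\le\pi/4$, then $\langle u,u'\rangle\ge0$, and hence $|u+u'|\ge|u|$, for all $u,u'\in\mathcal C_\theta$. So $\mathcal C_\theta(V_n)$ misses $S_i$ for every $i\le n$. Thus $U_n=\xi_n$ for all $n$. These steps are i.i.d. and symmetric, and $\mathbb P(R_1>x)=e^{-\theta x^2}$, so all exponential moments are finite. ∎

## 5. Proof of Proposition 2

Let
$$N:=\min\{k\ge1:\pi_1(V_{\tau_k})>t\},\qquad W:=V_{\tau_N}-V_{\tau_1}=\sum_{k=2}^NU_k'.$$
The point $(t,\mathcal Y_t)$ lies on the $N$th segment, so
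$$|W-(t,\mathcal Y_t)|\le\Delta:=D_1+D_N.\tag{8}$$
The event $\{N\ge k\}$ is independent of $D_k$, and $\mathbb E[N]=O(t)$ by the elementary renewal theorem. Therefore
$$\mathbb E[e^{s\Delta/2}]\le\mathbb E\sum_{k\le N}e^{sD_k}\le\mathbb E[e^{sD_1}]+\mathbb E[N]\,\mathbb E[e^{sD_2}]=O(t).$$
By Jensen's inequality, there is $C<\infty$ such that
$$\mathbb E[e^{u\Delta}]\le t^{Cu}\qquad\text{for all }t\ge2\text{ and }0\le u\le s/2.\tag{9}$$

Put $M:=e^{\langle w,W\rangle}$. Since $J(w)=0$, we can define a probability measure $\tilde{\mathbb P}$ under which the $U_k'$ remain independent, $U_1'$ keeps its law, and the law of each $U_k'$ with $k\ge2$ is tilted by $e^{\langle w,\cdot\rangle}$. Under $\tilde{\mathbb P}$, the variables $X_k'$, $k\ge2$, are still i.i.d. and positive, so $N$ is finite. This gives Wald's identity
$$\mathbb E[M]=\sum_{k\ge1}\mathbb E[M\mathbf 1\{N=k\}]=\sum_{k\ge1}\tilde{\mathbb P}(N=k)=1.$$

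By (8), we have $|\gamma\mathcal Y_t-ht-\log M|\le|w|\Delta$. Hölder's inequality and (9) now yield
$$\mathbb E[e^{(\gamma\mathcal Y_t-ht)/p}]\le\mathbb E[M^{1/p}e^{|w|\Delta/p}]\le\mathbb E[e^{q|w|\Delta/p}]^{1/q}\le t^{C|w|/p}$$
and
$$1=\mathbb E[M]\le e^{-ht}\,\mathbb E[e^{\gamma\mathcal Y_t}e^{|w|\Delta}]\le e^{-ht}\,\mathbb E[e^{p\gamma\mathcal Y_t}]^{1/p}\,t^{C|w|}.$$
Taking logarithms gives (2). ∎

This completes the proof of Theorem 1.

## 6. Proofs for the Large Deviations

*Proof of Theorem 2.* Take $\tau_k=k$. Then $J$ is finite, smooth and convex on $\mathbb R^2$, with Legendre transform $\mathcal J_{\lambda,\theta}$. Since $X_1>0$, we have $\partial_1J>0$, and $J(\cdot,\gamma)$ increases from $-\infty$ to $\infty$. Hence (3) defines a smooth function $h$ on all of $\mathbb R$.

***Step 1: The principle.*** The order $s$ is arbitrary, so (2) gives, for all $\gamma\in\mathbb R$ and $p>1$,
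$$p\,h(\gamma/p)\le\liminf_{t\to\infty}t^{-1}\Lambda_t(\gamma)\le\limsup_{t\to\infty}t^{-1}\Lambda_t(\gamma)\le h(p\gamma)/p.$$
Letting $p\downarrow1$ shows that $t^{-1}\Lambda_t\to h$. In particular, $h$ is convex, even and nonnegative. The Gärtner–Ellis theorem gives the principle with rate function $h^*$.

***Step 2: The rate function.*** For $w=(-h(\gamma),\gamma)$ and $\beta>0$,
$$\beta\mathcal J_{\lambda,\theta}(1/\beta,x/\beta)\ge\langle w,(1,x)\rangle-\beta J(w)=\gamma x-h(\gamma).\tag{10}$$
Thus $\mathcal I_{\lambda,\theta}\ge h^*$. For the converse, we may assume $x\ge0$ by symmetry.

If $x<\tan\theta$, then $\mathbb P(Y_1>xX_1)>0$. So $J(-\gamma x,\gamma)\to\infty$ as $\gamma\to\infty$, and $h(\gamma)>\gamma x$ for large $\gamma$. Hence $\gamma x-h(\gamma)$ attains its maximum at some $\gamma$, where $h'(\gamma)=x$. Differentiating (3) gives $\nabla J(w)=(1,x)/\beta$ with $\beta:=1/\partial_1J(w)>0$. By convexity of $J$, equality then holds in (10).

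If $x\ge\tan\theta$, then $Y_1<xX_1$ almost surely. For every $c$, dominated convergence gives $J(c-\gamma x,\gamma)\to-\infty$ as $\gamma\to\infty$, so $\gamma x-h(\gamma)>c$ for large $\gamma$. Hence $h^*(x)=\infty$. In both cases, $\mathcal I_{\lambda,\theta}(x)=h^*(x)$.

***Step 3: Scaling.*** Dilation gives $\mathcal J_{\lambda,\theta}(u)=\mathcal J_{1,\theta}(\sqrt\lambda\,u)$. Replacing $\beta$ by $\sqrt\lambda\,\beta$ in the infimum gives $\mathcal I_{\lambda,\theta}=\sqrt\lambda\,\mathcal I_{1,\theta}$. ∎

**Remark 1.** For $\theta\le\pi/4$, we have $\mathcal I_{\lambda,\theta}=h^*$, $h'(0)=0$ and $h''(0)=\sigma^2>0$. Therefore $\mathcal I_{\lambda,\theta}''(0)=1/\sigma^2=2\rho(\lambda,\theta)$, so the two rate functions agree to second order at $0$. This differs from the conclusion of [7, Remark 1 and Appendix A]. The argument there relies on a sign condition, $\ddot\zeta(0)\le0$ in its notation, which is supported only heuristically.
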